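\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\psq}{\mathfrak{psq}}
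\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\ev}{{\bar{0}}}
\newcommand{\od}{{\bar{1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Simple Lie superalgebras in oligomorphic categories]{Classification of simple Lie superalgebras \\ in oligomorphic tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deligne's category $\uRep(\fS_t)$ contains simple Lie superalgebras induced from Kac's list and from the classical matrix constructions. Harman and Kalinov conjectured that it contains no others. We prove this conjecture, and we also classify the absolutely simple Lie superalgebras in the Delannoy category. Both results come from a structure theorem that holds in every semi-simple oligomorphic tensor category of characteristic~0.
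\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{HS} attach a tensor category to an oligomorphic group equipped with a measure. For the infinite symmetric group $\fS$ the result is Deligne's category $\uRep(\fS_t)$ \cite{Deligne}, and for $\GG=\Aut(\mathbf{R},<)$ it is the Delannoy category \cite{HSS}. Lie algebras make sense in any such category (see \cite{ACEOPS} for general theory), and one would like analogs of the classification theorems of Killing--Cartan and Kac.

Harman and Kalinov \cite{HK} classified the simple Lie algebras in $\uRep(\fS_t)$, answering a question of Etingof, and conjectured the answer for Lie superalgebras. They work with ultraproducts of finite symmetric groups. When $t$ is algebraic this leads to positive characteristic, where the classification of simple Lie superalgebras is itself only conjectural \cite[Conjecture~5.1.5]{HK}. Here we prove their conjecture by a different route, suggested by Etingof and Snowden's treatment of commutative algebras in the Delannoy category \cite{ES}. It avoids modular classification results, and applies to categories that are not interpolations.

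\subsection{Statement of results}

Fix an algebraically closed field $k$ of characteristic~0. Let $\uRep(G)$ be a semi-simple oligomorphic tensor category over $k$ (\S \ref{ss:setup}). A super object of $\uRep(G)$ is \emph{trivial} if its even and odd parts are sums of copies of $\bone$. Consider the following Lie superalgebras, where $V$ is a non-trivial super object:
\begin{itemize}
\item $\uEnd(V)$;
\item $\uEnd(V) \otimes k[u]/(u^2-1)$, where $V$ is even and $u$ is odd;
\item the subalgebra of $\uEnd(V)$ preserving a perfect supersymmetric or super skew-symmetric form on $V$, which may be even or odd.
\end{itemize}
Taking the derived algebra modulo its center gives $\psl(V)$, $\psq(V)$, and $\osp(V)$ or $\spe(V)$, respectively. We call these Lie superalgebras \emph{classical}. Note that $\psl(V)=\fsl(V)$ when $V$ has non-zero superdimension.

Our first result establishes \cite[Conjecture~5.2.1]{HK}.

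\begin{maintheorem} \label{thm1}
Let $k=\mathbf{C}$ and $t \notin \mathbf{Z}_{\ge 0}$. The simple Lie superalgebras in $\uRep(\fS_t)$ are exactly the algebras $\Ind_{\fS_{t-j} \times H}^{\fS_t}(\fh)$, where $j \ge 0$, the Lie superalgebra $\fh$ in $\uRep(\fS_{t-j})$ is either classical or a finite dimensional simple Lie superalgebra regarded as a trivial object, and $H \subset \fS_j$ acts on $\fh$ by automorphisms.
\end{maintheorem}

An algebra is \emph{absolutely simple} if its restriction to each open subgroup is simple. To our knowledge, the next theorem is new even for ordinary Lie algebras.

\begin{maintheorem} \label{thm2}
The absolutely simple Lie superalgebras in the Delannoy category are exactly the classical ones and the finite dimensional simple ones, regarded as trivial objects.
\end{maintheorem}

Both theorems rest on a result valid for all $G$. A non-zero Lie superalgebra $\fg$ is \emph{central simple} if $\ad(\fg)$ generates $\uEnd(\fg)$ as a non-unital associative algebra. For $\fS$ and $\GG$ we will see that this is the same as being absolutely simple. If $B$ is an associative superalgebra with a superinvolution $*$, let $B^-$ be the $(-1)$-eigenspace of $*$, and let $\fg(B)$ be the quotient of $[B^-,B^-]$ by its center.

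\begin{maintheorem} \label{thm3}
Let $\fg$ be a central simple Lie superalgebra in $\uRep(G)$. Then one of the following holds.
\begin{enumerate}
\item Over some open subgroup, $\fg$ is a trivial object, and so belongs to Kac's list.
\item We have $\fg \cong \fg(B)$ for an associative superalgebra with superinvolution $B$ in $\uRep(G)$ that has no non-zero proper $*$-stable ideal over any open subgroup.
\end{enumerate}
\end{maintheorem}

Thus, among central simple algebras, the exceptional and Cartan types have no new analogs in any of these categories.

\begin{remark}
Theorem~\ref{thm1} does not carry over verbatim to the Delannoy category, which has simple Lie algebras that are not induced from absolutely simple ones (Example~\ref{ex:current}). We do not classify those.
\end{remark}

\begin{remark}
Theorem~\ref{thm3} resembles the theorem of Bahturin, Baranov and Zalesski \cite{BBZ} on simple Lie subalgebras of locally finite associative algebras. That theorem does not apply here: the abstract Lie algebra underlying $\fg$ need not be simple, and for superalgebras one must also rule out limits of Cartan type algebras. We do borrow from this circle of ideas. The use of polynomial identities in \S \ref{ss:find} is in the spirit of \cite{BS}, the argument of \S \ref{ss:lower} is a form of Baranov's diagonality argument \cite{Baranov}, and \S \ref{ss:natural} and \S \ref{ss:env} adapt the coordinatization of root-graded Lie algebras \cite{BM,ABG}.
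\end{remark}

\subsection{Sketch of proof}

The plan comes from \cite{ES}. There, an algebra is restricted to smaller and smaller open subgroups, its finite dimensional algebras of invariants are used to decrease a numerical measure of size, and the structure found at the end is carried back to the whole group. The decrease is driven by the fact that pieces of maximal length with disjoint supports multiply to zero.

We apply this plan to the finite dimensional Lie superalgebras $\fg^U$, for $U$ open. They need not be semi-simple, but the categorical trace supplies them with non-zero trace forms of a degree independent of $U$. This is a strong constraint (\S \ref{s:fd}). It shows that $\fg^U$ contains a large $\fsl_m$ when $U$ is small, unless we are in case~(a). Our measure of size is the largest eigenvalue on $\fg$ of a certain element of $\fsl_m$. If it exceeds~2, we lower it by shrinking $U$ and changing the copy of $\fsl_m$. Once it equals~2, the root vectors of $\fsl_m$ commute with all non-zero weight spaces of disjoint support, and this lets us construct $B$. Since $B$ is unique, it descends to $G$.

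For $\fS$ and $\GG$, we then count simples of a given length using the branching rules. This gives analogs of the theorems of Burnside and Wedderburn, which make Theorem~\ref{thm3} explicit.

\subsection{Terminology and notation}

A super object of $\uRep(G)$ is an object of $\uRep(G) \boxtimes \mathrm{sVec}$, and $\Pi$ is the parity shift. Ideals and subspaces are graded, and elements in formulas are homogeneous, unless we say otherwise. Associative algebras need not have a unit. A simple algebra has non-zero multiplication. A \emph{superinvolution} is an even involution satisfying $(ab)^*=\pm b^*a^*$, with the Koszul sign. We also use the following:
\begin{description}[align=right,labelwidth=2.2cm,leftmargin=!]
\item[$\Lambda(n)$] the Grassmann algebra on $\xi_1, \ldots, \xi_n$, with basis $\xi_F$ for $F \subset [n]$
\item[$\Tr$, $\str$] the ordinary trace and the supertrace of a linear operator
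\item[$\tr$] the categorical trace
\item[$|X|$] the super vector space underlying $X$ (\S \ref{ss:setup})
\end{description}

\section{Finite dimensional Lie superalgebras} \label{s:fd}

In this section we study what the non-vanishing of a form $\str_M(x_1 \cdots x_r)$ says about a Lie superalgebra. Algebras and modules are finite dimensional over $k$ unless stated otherwise. Only the contents of \S \ref{ss:background} and \S \ref{ss:conseq} are used later.

\subsection{Background} \label{ss:background}

We need two structure theorems.

\textit{(a) Simple algebras} \cite{Kac}. A simple Lie superalgebra $S$ either has dimension at most 248, or lies in one of the \emph{matrix series} $\psl(a|b)$, $\osp(a|2b)$, $\spe(a)$, $\psq(a)$, or has \emph{Cartan type} $W(n)$, $S(n)$, $\widetilde{S}(n)$, $H(n)$. In particular, for each $m$, the even part $S_\ev$ contains $\fsl_m$ once $\dim S$ is large. We always have $\dim (\Der(S)/S) \le 3$.

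For large members of the matrix series, $[S_\ev,S_\ev]$ is semi-simple and is a sum of at most two algebras $\fsl(N)$, $\fso(N)$, $\fsp(N)$. As a module over it, $S$ embeds in a sum of tensor products of at most two of the defining modules $N$ and their duals.

\textit{(b) Minimal ideals} \cite{Kac,Cheng2}. A non-abelian minimal ideal of a Lie superalgebra has the form $S \otimes \Lambda(n)$ with $S$ simple. Its derivation algebra is $(\Der(S) \otimes \Lambda(n)) \rtimes W(n)$.

\subsection{Induced modules}

A simple $K$-module is \emph{primitive} if its restriction to each ideal of $K$ is semi-simple and, up to parity, isotypic. The following is the super form of a well-known argument of Blattner \cite{Blattner}.

\begin{lemma} \label{lem:blattner}
Each simple $K$-module $M$ is induced from a primitive module over a subalgebra containing $K_\ev$.
\end{lemma}

\begin{proof}
Suppose the ideal $I$ shows that $M$ is not primitive. Let $A \subset \End(M)$ be the unital algebra generated by $I$, let $\mathfrak{p} \subset A$ be the annihilator of a simple $I$-submodule, and let $M' \subsetneq M$ be the subspace killed by $\mathfrak{p}$. The stabilizer $K'$ of $\mathfrak{p}$ in $K$ preserves $M'$, and so is proper. It contains $K_\ev$, since a connected group of automorphisms of $A$ fixes each of the finitely many maximal ideals. We show that $M=\Ind_{K'}^K(M')$. Then $M'$ is simple, and we conclude by induction on $\dim K$.

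Let $y_1, \ldots, y_n$ be odd elements forming a basis modulo $K'$. The bimodule maps $[y_i,-] \colon \mathfrak{p} \to \Pi(A/\mathfrak{p})$ are linearly independent and have simple target. Hence there are $u_j \in \mathfrak{p}$ with $[y_i,u_j] \equiv \delta_{ij}$ modulo $\mathfrak{p}$. We have $M=\sum_{F \subset [n]} y_F M'$, where $y_F$ is the ordered product. For $v \in M'$, the vector $u_j y_F v$ is $\pm y_{F \setminus j} v$ if $j \in F$ and 0 otherwise, up to terms with at most $\#F-2$ factors $y_i$. So applying a suitable $u_j$ to a non-trivial relation $\sum y_F v_F=0$ gives a non-trivial relation of lower degree. There are none of degree~0, and so there are none at all.
\end{proof}

\begin{lemma} \label{lem:codim}
Let $K' \supset K_\ev$ be a subalgebra of codimension $n$.
\begin{enumerate}
\item $K'$ contains an ideal of $K$ whose codimension in $K$ is at most $n2^n$.
\item If $M$ is induced from $K'$ and $n>r$ then $\str_M(x_1 \cdots x_r)=0$ for all $x_i \in K$.
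\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $K$ acts by derivations on $\Hom_{U(K')}(U(K),k) \cong \Lambda(n)$, with kernel contained in $K'$. This gives (a). The dual of $M$ is coinduced, so it is a free $\Lambda(n)$-module on which $K$ acts by first order differential operators. A product of $r$ of these is a sum of terms $\xi_F \partial_{F'} \otimes \phi$ with $\#F' \le r$. Pick $i \notin F'$. Such a term acts on the tensor factor $k[\xi_i]$ by 1 or $\xi_i$, and so has supertrace~0.
\end{proof}

\subsection{Primitive modules} \label{ss:prim}

In \S \ref{ss:prim} and \S \ref{ss:cartan}, let $P \subset \fgl(M)$ be a subalgebra containing the scalars $Z$, such that $M$ is primitive. Every abelian ideal of $P$ then lies in $Z$. Put
\begin{displaymath}
\omega(x,y)=\Tr([x,y]).
\end{displaymath}
This is a 2-cocycle on $P/Z$, and it vanishes if either argument is even. On the odd part it is a symmetric $P_\ev$-invariant form.

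\begin{lemma} \label{lem:nil}
Let $T \subset P \cap \ker(\Tr)$ be an abelian subalgebra whose even elements are $\ad$-nilpotent on $P$. Then all sufficiently long products of elements of $T$ vanish.
\end{lemma}

\begin{proof}
The semi-simple part of an even element of $T$ commutes with $P$, so it is a scalar of trace~0. Odd elements of $T$ square to zero. Thus $T$ is spanned by supercommuting nilpotent operators.
\end{proof}

Part (b) of the next result is close to \cite{Cheng1}, which treats the case where $S$ is even.

\begin{proposition} \label{prop:prim}
Let $I/Z$ be a minimal ideal of $P/Z$.
\begin{enumerate}
\item If $I/Z$ is abelian then $I=Z \oplus I_\od$, and the bracket is a non-degenerate form on $I_\od$.
\item Otherwise $I/Z \cong S \otimes \Lambda(n)$ with $S$ simple and $n \le 2$.
\end{enumerate}
Moreover, the common centralizer in $P$ of all these ideals $I$ is $Z$.
\end{proposition}

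\begin{proof}
The center of $I$ is an abelian ideal of $P$, and so equals $Z$. This gives the last statement, since a larger centralizer would contain some $I$. It also gives (a), since in that case the bracket on $I$ is determined by $\omega$.

For (b), suppose $I/Z=S \otimes \Lambda(n)$ with $n \ge 3$. We claim that
\begin{equation} \label{eq:top}
\omega(S \otimes \xi_{[n]}, S \otimes \xi_F)=0 \quad \text{for all } F \subset [n].
\end{equation}
First suppose $F$ contains an element $i$. As $S$ is perfect, $S \otimes \xi_{[n]}$ is spanned by brackets $[z,x]$ in which $z=a \otimes \xi_{F'}$ is even and $i \in F'$. For $y \in S \otimes \xi_F$ we have $[z,y]=0$, and so $\omega([z,x],y)=-\omega(x,[z,y])=0$.

For $F=\emptyset$, fix $a_1,a_2,a_3 \in S$. Given $[n]=F_1 \sqcup F_2 \sqcup F_3$, the cocycle identity for the three elements $a_l \otimes \xi_{F_l}$ reads
\begin{displaymath}
\theta_1(F_1)+\theta_2(F_2)+\theta_3(F_3)=0, \qquad
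\theta_l(F)=\pm\, \omega([a_i,a_j] \otimes \xi_{F^c}, a_l \otimes \xi_F).
\end{displaymath}
Here $(i,j,l)$ is a cyclic permutation of $(1,2,3)$, and the sign is the Koszul sign that puts the symbols in the order $a_1,a_2,a_3,\xi_1, \ldots, \xi_n$. Moving a point $p$ from $F_1=\{p\}$ to $F_3$ shows that $\theta_3(F \sqcup \{p\})-\theta_3(F)$ does not depend on $F$. Thus $\theta_3(F)=c+\sum_{p \in F} c_p$ for some constants. Also $\theta_3(F)=0$ whenever $a_3 \otimes \xi_F$ is even, which is a condition on the parity of $\#F$. Since $n \ge 3$, all the constants vanish. This proves \eqref{eq:top}.

Let $T$ be the space of traceless lifts to $I$ of elements of $S \otimes \xi_{[n]}$. By \eqref{eq:top} it is an abelian ideal of $I$, so Lemma~\ref{lem:nil} applies. Thus $T$ kills each simple $I$-submodule of $M$. Since $M$ is primitive, $T=0$, a contradiction.
\end{proof}

\subsection{Cartan type} \label{ss:cartan}

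Suppose $P=I+P'$, where $I \supset Z$ and $P'$ are commuting ideals and $S=I/Z$ has Cartan type on $n \ge 2r+10$ odd variables. Let $S=S^{-1} \supset S^0 \supset \cdots$ be the standard filtration, so that $S^{n-3} \ne 0$ and $S^n=0$. Put $q=n-3-r$.

\begin{lemma} \label{lem:cocycle}
We have $\omega(S^q,S)=0$.
\end{lemma}

\begin{proof}
Only odd elements matter. For $W(n)$, invariance under the Euler field shows that only the degrees $1$ and $-1$ can pair. For $S(n)$ and $\widetilde{S}(n)$, the quotient $S^p/S^{p+1}$ is the simple $\fsl_n$-module of highest weight $\varpi_{p+1}+\varpi_{n-1}$, where $-1 \le p \le n-2$ and $\varpi_0=0$. No two of these with $p$ odd are dual.

Now let $S=H(n)=\bigoplus_{a=1}^{n-1} \Lambda^a$, with the Poisson bracket in orthonormal coordinates. By $\fso_n$-invariance, $\Lambda^a$ can pair only with $\Lambda^a$ and $\Lambda^{n-a}$. Let $a \ge q+2$ be odd, and note that $a>n/2$. Since $\Lambda^a=\{\Lambda^4,\Lambda^{a-2}\}$, invariance gives $\omega(\Lambda^a,\Lambda^a) \subset \omega(\Lambda^{a-2},\{\Lambda^4,\Lambda^a\})=0$.

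The other pairing can be non-zero only for $n$ even. For $F$ of odd size $b$, write $\omega(\xi_F,\xi_{F^c})=c_b \int \xi_F \xi_{F^c}$, using the Berezin integral. By $\mathrm{SO}_n$-invariance, $c_b$ depends only on $b$. Both $\omega$ and $\int fg$ are invariant under $\xi_Q$ for $\#Q=4$, and taking $\#(Q \cap F)=1$ gives $c_{b+2}=c_b$. On odd elements $\omega$ is symmetric while $\int fg$ is skew, so $c_{n-b}=-c_b$. Hence every $c_b$ is zero. Since $\Lambda^a$ is simple, $\omega(\Lambda^a,\Lambda^{n-a})=0$.
\end{proof}

\begin{lemma} \label{lem:cartan}
We have $\str_M(x y_2 \cdots y_r)=0$ for all $x \in [I,I]$ and $y_i \in P$.
\end{lemma}

\begin{proof}
Put $P^i=P$ for $i<0$, and let $P^0$ be the sum of $P'$ and the preimage of $S^0$. For $i>0$, let $P^i$ be the space of traceless lifts of $S^{q+i}$. Lemma~\ref{lem:cocycle} gives $[P^i,P^j] \subset P^{i+j}$, and Lemma~\ref{lem:nil} applies to $P^1$. A product of elements of $P$ whose filtration degrees sum to $d$ can be rewritten as a sum of such products in which the factors of positive degree stand on the right. As $P^n=0$, it vanishes for $d$ large.

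Thus $x y_2 \cdots y_r$ is nilpotent for $x \in P^r$, and has supertrace~0. The elements $x \in I$ for which all these supertraces vanish form an ideal. It contains $P^r \not\subset Z$, and therefore contains $[I,I]$.
\end{proof}

\subsection{Two consequences} \label{ss:conseq}

Fix $D \ge 1$. A matrix algebra over the infinite Grassmann algebra satisfies a polynomial identity \cite{Regev}. So there is a non-zero multilinear associative polynomial $f$ that vanishes on $\End(k^{D|D})$ when evaluated with Koszul signs. For a Lie superalgebra $K$ of any dimension, let $\Phi(K)$ be the span of the elements $f(u_1, u_2, \ldots) \cdot y$, where $y \in K$ and the $u_i \in U(K)$ act through $\ad$.

The operation $\Phi$ preserves inclusions and commutes with surjections and directed unions. The space $\Phi(K)$ is stable under all derivations of $K$, so $\Phi$ takes ideals to ideals. It vanishes on products of algebras of dimension at most $D$. In particular, $\Phi(K) \subset [K,K]$.

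\begin{proposition} \label{prop:bounded}
Given $r$ and $m$, the following holds for $D$ large. If $K_\ev$ does not contain $\fsl_m$, then $\str_M(x_1 \cdots x_r)=0$ for all $K$-modules $M$ and all $x_i \in \Phi^4(K)$.
\end{proposition}

\begin{proof}
By \S \ref{ss:background}(a) and Levi's theorem, the simple subquotients of $K$ have dimension at most some $D_0=D_0(m)$. Take $D \ge \max(r2^r,16D_0^2)$. We may assume $M$ is simple. By Lemmas~\ref{lem:blattner} and~\ref{lem:codim}, we may assume it is induced from a primitive $K'$-module $M'$, and that $K'$ contains an ideal $J$ of $K$ with $\dim K/J \le D$. Thus $\Phi(K) \subset J$.

Let $P \subset \fgl(M')$ be spanned by the image of $K'$ and the scalars, and let $I/Z$ be a minimal ideal of $P/Z$. In case~(a) of Proposition~\ref{prop:prim}, the image of $P$ in $\fgl(I/Z)$ is an irreducible ordinary Lie algebra, hence reductive. In case~(b) it has dimension at most $16D_0^2$. Either way, $\Phi(P)$ acts by zero on $I/Z$. Hence $\Phi^2(P) \subset [\Phi(P),\Phi(P)]$ centralizes each $I$. So $\Phi^2(P) \subset Z$ and $\Phi^3(P)=0$. The ideal $\Phi^3(J)$ of $K$ therefore kills $M'$, and so kills $M$.
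\end{proof}

\begin{proposition} \label{prop:large}
Given $r$, the following holds for $m$ large. Suppose $K_\ev$ contains a copy $\fs$ of $\fsl_m$ that lies in no proper ideal of $K$. Let $x \in K$ be an eigenvector of an element of $\fs$, with non-zero eigenvalue. If $\str_M(xy_2 \cdots y_r) \ne 0$ for some module $M$ and some $y_i \in K$, then $x$ has non-zero image in a simple quotient of $K$ belonging to the matrix series.
\end{proposition}

\begin{proof}
We may assume $M$ is simple. Every non-zero quotient of $K$ contains $\fsl_m$, and so is large. By Lemmas~\ref{lem:blattner} and~\ref{lem:codim}, $M$ is primitive. Let $P$ be spanned by the image of $K$ and the scalars, and let $I/Z$ be a minimal ideal of $P/Z$.

Suppose $I/Z$ is abelian. Since $K$ acts non-trivially on $I$, so does $\fs$, and thus $\dim I_\od \ge m>2r$. The space $I_\od$ generates a Clifford algebra. Each element of $P$ is the sum of an element of degree at most~2 in this algebra and an operator supercommuting with $I_\od$. So $xy_2 \cdots y_r$ is a sum of operators $u$, each supercommuting with some member $y$ of a fixed orthonormal basis of $I_\od$. As $[y,yu]=[y,y]u$, we get $\str(u)=0$, a contradiction.

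Thus $C=I/Z$ is $S \otimes \Lambda(n)$ with $n \le 2$. Since $\Der(C)/C$ has bounded dimension, $K$ acts on $C$ by inner derivations. So $C$ is simple and is a direct factor of $P/Z$. It follows that $P/Z=\bigoplus_a S_a$ with $S_a=I_a/Z$ simple. The $I_a$ commute with one another, as the $S_a$ are perfect. Since $K$ is perfect, its image is $\sum_a [I_a,I_a]$.

Write the image of $x$ as $\sum x_a$, where $x_a \in [I_a,I_a]$ has the same eigenvalue as $x$. Choose $a$ with $\str_M(x_a y_2 \cdots y_r) \ne 0$. Then $x_a$ is not a scalar, so $x$ survives in $S_a$. Since $S_a$ contains $\fsl_m$, it is not exceptional, and if it has Cartan type then $n \ge m$. Lemma~\ref{lem:cartan} excludes the latter case.
\end{proof}

\section{Oligomorphic tensor categories} \label{s:oligo}

\subsection{Setup} \label{ss:setup}

Let $G$ be a pro-oligomorphic group with a $k$-valued measure; see \cite{HS}, or \cite[\S 3.1]{ES} for a summary. For an open subgroup $U$, let $\uRep(U)$ be the Karoubi envelope of the category whose objects are the Schwartz spaces $\cC(Y)$ of finitary smooth $U$-sets and whose morphisms are invariant matrices. \emph{We assume each $\uRep(U)$ is semi-simple.} This holds when the measure is regular and nilpotent endomorphisms have trace zero \cite[\S 13]{HS}. In particular, it holds for $\uRep(\fS_t)$ with $t \notin \mathbf{Z}_{\ge 0}$, and for the Delannoy category.

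A \emph{$\hG$-object} is a super object of some $\uRep(U)$, where $U$ may be shrunk at will. We speak of $\hG$-subobjects, $\hG$-ideals, and so on in the same sense. A $\hG$-object $X$ is cut out of Schwartz spaces by idempotent matrices, so it has an underlying super vector space $|X|$. This is the union of the finite dimensional spaces $X^U$. A matrix is determined by its values on point masses, so the exact functor $|-|$ is faithful. For $X$ in $\uRep(G)$, morphisms $\cC(Y) \to X$ correspond to $G$-maps $Y \to |X|$.

Each finite dimensional subspace of $|X|$ is a trivial $\hG$-summand of $X$. Hence the pairing between $|X|$ and $|X^{\vee}|$ is non-degenerate. The space $|X| \otimes |X^{\vee}|$ is an ideal of $|\uEnd(X)|$, whose elements we say have \emph{finite rank}.

\subsection{Density}

A subspace of $|X|$ is \emph{dense} if every $\hG$-morphism out of $X$ that kills it is zero. The space $|X|$ is dense, and surjections take dense subspaces to dense subspaces. If $Q \subset |X|$ and $Q' \subset |X'|$ are dense, then $Q \otimes Q'$ is dense in $X \otimes X'$. Indeed, a morphism killing $Q \otimes Q'$ kills $x \otimes X'$ for each $x \in Q$, so the adjoint morphism out of $X$ kills $Q$.

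Consequently, multilinear identities and inclusions can be checked on elements, and we do so without comment. For subobjects $X$ and $X'$ of an algebra, $XX'$ and $[X,X']$ denote images of $X \otimes X'$.

\subsection{Descent}

\begin{lemma} \label{lem:descent}
Let $X$ be defined over $G$, and let $X'$ be a $\hG$-subobject such that $|X'|$ is $G$-stable. Then $X'$ is defined over $G$.
\end{lemma}

\begin{proof}
Let $\phi \in |X^{\vee}|$ vanish on $X'$, and let $U$ be its stabilizer. The morphism $X \to \cC(G/U)$ taking $x$ to the function $g \mapsto \langle g\phi,x \rangle$ is defined over $G$ and kills $X'$. The intersection of the kernels of these morphisms is $X'$.
\end{proof}

\section{Theorem~\ref*{thm3}} \label{s:general}

Throughout this section, $\fg$ is a central simple Lie superalgebra in $\uRep(G)$ and $L=|\fg|$. Note that $\fg$ is absolutely simple. If $L$ is finite dimensional then we are in case~(a) of Theorem~\ref{thm3}, so we assume that it is not.

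\subsection{The key result}

Let $m \ge 12$ be even, let $E=k^m$, and let $h \in \fsl_m$ be the diagonal matrix whose first $m/2$ entries are $1$ and whose remaining entries are $-1$. The \emph{height} of an $\fsl_m$-module is the largest eigenvalue of $h$. The simple module of highest weight $\sum a_i \varpi_i$ has height $\sum a_i \min(i,m-i)$. So the simples of height~1 are $E$ and $E^{\vee}$, and those of height~2 are $\fsl_m$, $\mathrm{Sym}^2 E$, $\bigwedge^2 E$, and their duals.

\begin{theorem} \label{thm:key}
For $m$ large, there is an embedding $\fsl_m \to L_\ev$ for which $\fg$ has height~$2$.
\end{theorem}

We prove this in \S \ref{ss:find} and \S \ref{ss:lower}, and then deduce Theorem~\ref{thm3}.

\subsection{Finding a large subalgebra} \label{ss:find}

The map $\tr \colon \uEnd(\fg) \to \bone$ is non-zero, and $\ad(\fg)$ generates its source. We can thus fix $r \ge 1$ such that the invariant form
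\begin{displaymath}
\tau \colon \fg^{\otimes r} \to \bone, \qquad \tau(x_1, \ldots, x_r)=\tr(\ad x_1 \cdots \ad x_r)
\end{displaymath}
is non-zero. Its kernel in the first variable is a proper ideal, and so is zero. Over an open subgroup $U$, write $\fg=\bigoplus X_i \otimes M_i$, where the $X_i$ are distinct simples of $\uRep(U)$. The multiplicity spaces $M_i$ are finite dimensional $\fg^U$-modules, and
\begin{equation} \label{eq:trace}
\tau(x_1, \ldots, x_r)=\sum_i \dim(X_i) \, \str_{M_i}(x_1 \cdots x_r) \qquad (x_j \in \fg^U).
\end{equation}

\begin{lemma} \label{lem:find}
$L_\ev$ contains $\fsl_m$ for every $m$.
\end{lemma}

\begin{proof}
Suppose not, and take $D$, $f$, and $\Phi$ as in Proposition~\ref{prop:bounded}. Consider the morphism $\uEnd(\fg)^{\otimes \deg f} \otimes \fg \to \fg$ given by $f(u_1,u_2,\ldots)y$. It is non-zero, because the finite rank operators include ordinary matrix algebras of every size. Its image is stable under $\uEnd(\fg)$ by the Leibniz rule, so it is surjective.

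If $L' \subset L$ is a dense subalgebra then $\ad(L')$ generates a dense subalgebra of $\uEnd(\fg)$, and so $\Phi(L')$ is dense. Hence $\Phi^4(L)$ is dense, and contains elements $x_i$ with $\tau(x_1, \ldots, x_r) \ne 0$. These lie in $\Phi^4(\fg^U)$ for some $U$. By \eqref{eq:trace}, this contradicts Proposition~\ref{prop:bounded}.
\end{proof}

\subsection{Lowering the height} \label{ss:lower}

\begin{lemma} \label{lem:lower}
Let $\fl \subset L_\ev$ be a finite dimensional semi-simple subalgebra containing $\fsl_m$. Suppose $\fl$ has a factor $\fl_1$ equal to $\fsl(N)$, $\fso(N)$, or $\fsp(N)$, where the $\fsl_m$-module $N$ has height at least~$2$. Then $\fg$ has strictly smaller height for some other embedding $\fsl_m \to \fl$.
\end{lemma}

\begin{proof}
Take a simple summand of $N$ of height $d \ge 2$. Its dimension is at least $m(m-1)/2$. We claim that $h$ has at least $m$ positive eigenvalues on it, counted with multiplicity. For $d=2$ this is clear from the list above. For $d \ge 3$, let $v$ be a highest weight vector. The space $\fsl_m \cdot v$ has dimension at least $m$, since proper parabolics have codimension at least $m-1$, and the eigenvalues on it are $d$ and $d-2$.

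Choose a Cartan subalgebra of $\fl$ containing $h$, and a weight basis of $N$. On the rational span of the coroots, let $\eta$ be the function giving the largest eigenvalue on $\fg$. It is convex, positively homogeneous, and Weyl invariant. So it is enough to find a new embedding whose distinguished element $h'$ has a multiple $ch'$, with $c>1$, in the convex hull of the Weyl orbit of $h$. Averaging over the Weyl groups of the other factors replaces $h$ by its component $h_1 \in \fl_1$.

If $\fl_1=\fsl(N)$, choose $m/2$ basis vectors with positive eigenvalues, including the largest, and $m/2$ with the opposite eigenvalues. Let $E'$ be their span, and embed $\fsl_m$ as $\fsl(E')$. Average $h_1$ over permutations of each of these two sets and of the remaining basis vectors. The result is $ch'$, where $c>1$ is the mean of the chosen positive eigenvalues.

Otherwise, choose $m$ basis vectors with positive eigenvalues, including the largest. Their span $E'$ is isotropic, and we embed $\fsl_m$ as $\fsl(E')$. Average $h_1$ over the Weyl group of the Levi subalgebra $\fgl(E') \times \fl_1'$, noting that $\fl_1'$ is semi-simple. The result is $c \cdot \mathrm{id}_{E'}$ with $c>1$, which is Weyl conjugate to $ch'$ because $\fl_1$ has rank greater than $m$.
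\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $m$ large enough for Proposition~\ref{prop:large}. By Lemma~\ref{lem:find}, we can choose an embedding of $\fsl_m$, with image $\fs$, for which the height $d \ge 2$ of $\fg$ is minimal. Suppose $d \ge 3$, and let $x \in L$ be an eigenvector of $h$ with eigenvalue $d$.

The eigenspaces of $h$ with non-zero eigenvalue generate a subalgebra of $\fg$ that is an ideal, and hence is $\fg$. So the corresponding eigenvectors generate a dense subalgebra of $L$. It contains elements $y_i$ with $\tau(x,y_2, \ldots, y_r) \ne 0$. Let $K$ be generated by $\fs$ and finitely many such eigenvectors, chosen so that $K$ contains $x$ and the $y_i$. Then $K \subset \fg^U$ for some $U$, and no proper ideal of $K$ contains $\fs$.

By \eqref{eq:trace} and Proposition~\ref{prop:large}, $x$ survives in a quotient $S$ of $K$ from the matrix series. Thus $S$ has height at least~3. By \S \ref{ss:background}(a), one of the defining modules $N$ of $[S_\ev,S_\ev]$ has height at least~2. A Levi subalgebra $\fl$ of $K_\ev$ containing $\fs$ surjects onto $[S_\ev,S_\ev]$. Lemma~\ref{lem:lower} now contradicts the minimality of $d$.
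\end{proof}

\subsection{The natural module} \label{ss:natural}

Fix $\fs \cong \fsl_m$ as in Theorem~\ref{thm:key}, with root vectors $E_{ij}$. For $\alpha \in \mathbf{Z}^m$, put $\|\alpha\|=\sum |\alpha_i|$. Each weight of $\fg$ has a unique representative with $\|\alpha\| \le 2$, and these define a $\mathbf{Z}^m$-grading of $\fg$ by $\hG$-subobjects. We have
\begin{equation} \label{eq:vanish}
[\fg_\alpha,\fg_\beta]=0 \quad \text{if } \|\alpha+\beta\|>2.
\end{equation}
This plays the role of the vanishing product in \cite[\S 4.3]{ES}.

Let $\hg$ be the universal central extension of $\fg$, constructed as usual as the cokernel of $\bigwedge^3 \fg \to \bigwedge^2 \fg$. It is perfect, it is defined over $G$, and it remains universal over each open subgroup. Every proper $\hG$-ideal of $\hg$ is central. The algebra $\fs$ lifts uniquely to $\hg$, and the $\hg_\alpha$ with $\alpha \ne 0$ generate $\hg$. Put $\Omega=\{0, \pm \epsilon_1, \ldots, \pm \epsilon_m\}$.

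\begin{proposition} \label{prop:natural}
Over some open subgroup, $\hg$ has a module of height~$1$.
\end{proposition}

\begin{proof}
Let $\mu \in \Omega$. For $i \ne j$ outside the support of $\mu$, consider $\ad E_{ji} \colon \fg_{\epsilon_i+\mu} \to \fg_{\epsilon_j+\mu}$. By \eqref{eq:vanish} and the Jacobi identity, these maps form a compatible system of isomorphisms. We use them to identify the $\fg_{\epsilon_i+\mu}$ with a single object $W_\mu$, and write $w^i \in \fg_{\epsilon_i+\mu}$ for the copy of $w \in W_\mu$. Put $W=\bigoplus_{\mu \in \Omega} W_\mu$.

For $\alpha \ne 0$, define $\rho \colon \fg_\alpha \to \uEnd(W)$ by
\begin{displaymath}
(\rho(x)w)^i=[x,w^i] \qquad (w \in W_\mu),
\end{displaymath}
where $i$ lies outside the supports of $\alpha$ and $\mu$. By \eqref{eq:vanish}, the right side is zero unless $\alpha+\mu \in \Omega$. The choice of $i$ does not matter, since $[E_{ji},x]=0$ for any other choice $j$.

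Let $x,y,z$ have non-zero weights $\alpha,\beta,\gamma$. Choosing $i$ outside all the supports involved and applying the Jacobi identity, we get
\begin{align*}
[\rho(x),\rho(y)] &= \rho([x,y]) && \text{if } \alpha+\beta \ne 0, \\
[[\rho(x),\rho(y)],\rho(z)] &= \rho([[x,y],z]) && \text{if } \alpha+\beta=0.
\end{align*}
Let $\ff \subset \fg \oplus \uEnd(W)$ be the Lie subalgebra generated by the graphs of the maps $\rho$. By these relations, its degree $\alpha$ part is just the graph when $\alpha \ne 0$. The kernel of the surjection $\ff \to \fg$ is thus an ideal concentrated in degree~0, so it commutes with the generators. Hence $\ff$ is a central extension of $\fg$, and $\hg$ acts on $W$. The element $[E_{ij},E_{ji}]$ acts on $W_\mu$ by $\mu_i-\mu_j$. Finally, $W_{-\epsilon_j}$ contains $E_{ij}$, so $\fs$ acts non-trivially.
\end{proof}

\subsection{Envelopes} \label{ss:env}

An \emph{envelope} is a non-zero associative $\hG$-algebra $B$ with a superinvolution, together with a homomorphism $\iota \colon \hg \to B^-$ whose image generates $B$. It is \emph{short} if $\fs$ acts with height~1 on the unital algebra $\bone \oplus B$ by left multiplication. Short envelopes exist: take the algebra generated by $\hg$ in $\uEnd(W \oplus W^{\vee})$, with the adjoint for the hyperbolic form.

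\begin{proposition} \label{prop:env}
An envelope $B$ is short if and only if $\iota(\hg)=[B^-,B^-]$. In this case, $B$ has a largest proper $*$-stable $\hG$-ideal.
\end{proposition}

\begin{proof}
The algebra generated by $\iota(\fs)$ is $\prod \End(N)$, where $N$ runs over a non-empty set of non-trivial simple $\fs$-modules. This set is closed under duality, since $*$ acts by $-1$ on $\iota(\fs)$. So for each such $N$, the algebra $B^-$ contains $\fgl(N)$, $\fso(N)$, or $\fsp(N)$. If $N$ has height at least~2 then these have height at least~3, and $[\fs,B^-]$ cannot lie in $\iota(\hg)$. This proves the ``if'' direction.

Now suppose $B$ is short. Then $\iota(\fs)$ generates $\End(E) \times \End(E^{\vee})$. Let $e_\mu \in |\bone \oplus B|$, for $\mu \in \Omega$, be the weight idempotents, so that $e_\mu^*=e_{-\mu}$. Put $B_{\mu,\nu}=e_\mu B e_\nu$. Call $\mu$ and $\nu$ \emph{independent} if $\mu \ne \pm\nu$. In this case the weight $\mu-\nu$ part of $B$ is $B_{\mu,\nu} \oplus B_{-\nu,-\mu}$, and $*$ exchanges the two summands. For independent $\mu$ and $\nu$, put $R_{\mu,\nu}=e_\mu \iota(\hg_{\mu-\nu}) e_\nu$.

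\textit{Step 1: Peirce components.} The only non-zero weights that are not differences of independent elements are the $\pm 2\epsilon_i$. In any $\fs$-module, their weight spaces are obtained by applying root vectors to those of weight $\pm(\epsilon_i+\epsilon_j)$. Hence the $R_{\mu,\nu}$ generate $B$. If $\mu,\kappa,\nu$ are pairwise independent, then
\begin{equation} \label{eq:peirce}
R_{\mu,\kappa} R_{\kappa,\nu} \subset R_{\mu,\nu}.
\end{equation}
Indeed, if $x,y \in \iota(\hg)$ have weights $\mu-\kappa$ and $\kappa-\nu$, then $xe_\nu=0$, and so $e_\mu [x,y] e_\nu=e_\mu x e_\kappa y e_\nu$.

In the other direction, for any index $j$ outside the supports of $\mu$ and $\nu$, we have $R_{\mu,\nu} \subset R_{\mu,\kappa}R_{\kappa,\nu}$ for one of $\kappa=\pm\epsilon_j$. To see this when $\nu \ne 0$, factor $e_\nu$ into matrix units lying in $R_{\nu,\kappa}$ and $R_{\kappa,\nu}$, and apply \eqref{eq:peirce}. When $\nu=0$, factor $e_\mu$ instead. Taking $j$ outside the supports of $a,b,c,d \in \Omega$, we obtain
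\begin{displaymath}
R_{a,b}R_{b,c}R_{c,d} \subset R_{a,b}R_{b,\kappa}R_{\kappa,c}R_{c,d} \subset R_{a,\kappa}R_{\kappa,d}.
\end{displaymath}
Thus every product of $R$'s can be shortened to length at most two. We conclude that $B_{\mu,\nu}=R_{\mu,\nu}$ for independent $\mu$ and $\nu$, and that $B_{\mu,\mu}=\sum_\kappa R_{\mu,\kappa}R_{\kappa,\mu}$.

\textit{Step 2: the derived algebra.} By Step~1, $\iota(\hg)$ contains every non-zero weight space of $B^-$. It is generated by them, and so is an ideal of $B^-$. The map
\begin{displaymath}
\pi \colon \bigoplus_{\mu} B_{\mu,\mu} \to B^-/\iota(\hg), \qquad \pi(c)=c-c^*
\end{displaymath}
is surjective. For $a \in R_{\mu,\kappa}$ and $b \in R_{\kappa,\mu}$ we have $[a,b]-[a,b]^*=[a-a^*,b-b^*]$, and so $\pi(ab)=\pm\pi(ba)$. Thus the summand $B_{0,0}$ is not needed for surjectivity. Using $*$ and the matrix units, we also see that the summands with $\mu \ne 0$ all have the same image. So $B_{\epsilon_1,\epsilon_1}$ and $B_{\epsilon_2,\epsilon_2}$ each surject. Their images commute, so $B^-/\iota(\hg)$ is abelian. As $\hg$ is perfect, $\iota(\hg)=[B^-,B^-]$.

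\textit{Step 3: ideals.} Let $J$ be a $*$-stable $\hG$-ideal not contained in $B_{0,0}$. Multiplying by a matrix unit, we find that $J$ meets some $B_{\mu,\nu}$ with $\mu$ and $\nu$ independent. It then meets $\iota(\hg_{\mu-\nu})$. So $\iota^{-1}(J)$ is not central, and $J=B$. On the other hand, an ideal contained in $B_{0,0}$ annihilates each $R_{\mu,\nu}$ on both sides. Hence the two-sided annihilator of $B$ is the largest proper $*$-stable $\hG$-ideal.
\end{proof}

\subsection{Completion of proof}

Call an envelope \emph{minimal} if $\iota(\hg)=[B^-,B^-]$ and $B$ has no non-zero proper $*$-stable $\hG$-ideal. By Proposition~\ref{prop:env}, each short envelope has a unique minimal quotient. Two minimal envelopes $B$ and $B'$ are both short, and are both quotients of the short envelope generated by $\hg$ in $B \times B'$. So there is exactly one minimal envelope $B$, up to isomorphism compatible with $\iota$.

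The definition of minimal does not mention $\fs$. Therefore the conjugate of $B$ by any element of $G$ is again a minimal envelope. It follows that the kernel of $\bigoplus_{i=1}^n \hg^{\otimes i} \to B$ has $G$-stable underlying space for each $n$. By Lemma~\ref{lem:descent}, it is defined over $G$. These maps are surjective for $n$ large, and the product and superinvolution of $B$ are induced from those of the tensor algebra. So $B$ and $\iota$ are defined over $G$. Since $\ker(\iota)$ is central, $\fg \cong \fg(B)$. This proves Theorem~\ref{thm3}. \qed

\section{Theorems~\ref*{thm1} and~\ref*{thm2}} \label{s:examples}

\subsection{Overview}

From now on, $\uRep(G)$ is either the Delannoy category or $\uRep(\fS_t)$, with $k=\mathbf{C}$ and $t \notin \mathbf{Z}_{\ge 0}$ in the second case. We prove the following result, which contains Theorem~\ref{thm2}, and deduce Theorem~\ref{thm1} from it in \S \ref{ss:deligne}.

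\begin{theorem} \label{thm:abs}
The absolutely simple Lie superalgebras in $\uRep(G)$ are exactly the classical ones and the finite dimensional simple ones, regarded as trivial objects.
\end{theorem}

A subgroup \emph{of level $N$} is the pointwise stabilizer of $N$ points of the set on which $G$ acts. These subgroups form a neighborhood basis of the identity. None of them has a proper open subgroup of finite index, by the classification of open subgroups in \cite{HS}.

\subsection{Restriction}

The simples $L_\lambda$ are indexed by partitions for $\fS$, and by words in $\{\bullet,\circ\}$ for $\GG$. Let $|\lambda|$ be the number of boxes or letters. The next lemma says that the trivial representation dominates after restriction.

\begin{lemma} \label{lem:growth}
Let $X$ be non-trivial, and let $n \ge 1$ be the largest $|\lambda|$ occurring in $X$. There are $c,C>0$ such that the following hold over any subgroup $U$ of large level $N$:
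\begin{enumerate}
\item $\dim X^U \ge cN^n$;
\item $X$ has length at most $CN^n$;
\item each non-trivial simple has multiplicity at most $CN^{n-1}$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat $X=L_\lambda$. For $\fS$, restricting by one level either keeps $\lambda$ or removes a box. So at level $N$, the multiplicity of $L_\mu$ is $\binom{N}{n-|\mu|}$ times the number of standard tableaux of shape $\lambda/\mu$.

For $\GG$, the $N$ points cut the line into $2N+1$ cells, which are points or intervals. Iterating the rule of \cite{HSS}, recalled in \cite[\S 3.6]{ES}, gives one simple summand for each order-preserving placement of the letters of $\lambda$ in the cells, with at most one letter at each point. The summand is the external product of the simples given by the words in the intervals. There are at most $(2N+1)^n$ placements, and $\binom{N}{n}$ of them give $\bone$. A placement giving a specified non-trivial simple is determined by its occupied points, of which there are at most $n-1$.
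\end{proof}

\subsection{Burnside's theorem}

\begin{proposition} \label{prop:burnside}
Let $X$ be a super object and let $A \subset \uEnd(X)$ be a non-zero subalgebra. Suppose $X$ has no non-zero proper $A$-stable $\hG$-subobject and no non-zero odd $A$-linear $\hG$-endomorphism. Then $A=\uEnd(X)$.
\end{proposition}

\begin{proof}
For each open $U$, the action map $A \to X \otimes (X^U)^{\vee}$ is surjective. Otherwise its image is killed by a non-zero $A$-linear map to $X$ or $\Pi X$. By Schur's lemma such a map is evaluation at a non-zero $v \in X^U$, and $Av=0$ is impossible. Thus $A^U \to \End(X^U)$ is surjective. This settles the case where $X$ is trivial.

Otherwise, by Lemma~\ref{lem:growth}, choose $U$ so that the multiplicity space of each non-trivial simple has smaller dimension than $X^U$. The simple $A^U$-module $X^U$ is not a composition factor of any of these spaces. Their common annihilator in $A^U$ therefore still surjects onto $\End(X^U)$. So $A$ contains a rank one operator $v \otimes \phi$, and hence contains $Av \otimes \phi A=X \otimes X^{\vee}$.
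\end{proof}

\subsection{Wedderburn's theorem}

For unital algebras in $\uRep(\fS_t)$, the following is contained in \cite{HK}. We give a proof covering all the cases we need.

\begin{proposition} \label{prop:wedderburn}
An absolutely simple associative algebra $A$ in $\uRep(G)$ is isomorphic to $\uEnd(V)$ for some object $V$.
\end{proposition}

\begin{proof}
We may assume $A$ is a non-trivial object. By Proposition~\ref{prop:burnside}, the map $A \otimes A^{\mathrm{op}} \to \uEnd(A)$ is surjective. So there is $b \in |A|$ for which the functional $\phi(a)=\tr(x \mapsto axb)$ is non-zero. It kills commutators and nilpotent elements. The kernel of the form $\phi(aa')$ is a $\hG$-ideal, so this form is perfect. For $U$ fixing $b$ it is also perfect on $A^U$, and hence $A^U$ is semi-simple.

Take such a $U$ of large level $N$, and write $A^U=\prod \mathrm{Mat}_{d_i}(k)$ with $d_1$ maximal. For primitive idempotents $e,e'$ of $A^U$ we have $eAe' \ne 0$, since $Ae'A=A$. Lemma~\ref{lem:growth} thus gives
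\begin{displaymath}
\textstyle \big(\sum d_i\big)^2 \le CN^n, \qquad d_1 \sum d_i \ge \sum d_i^2 \ge cN^n,
\end{displaymath}
and so $d_1^2 \ge (c^2/C)N^n$. Let $e$ be a primitive idempotent in the first factor. Then $A$ contains $d_1^2$ copies of $eAe$. By Lemma~\ref{lem:growth}(c), $eAe$ is trivial, and so equals $ke$. The pairing $eA \otimes Ae \to ke$ is perfect, since $AeA=A$ and $A$ has zero left and right annihilators. So the composite $Ae \otimes eA \to A \to \uEnd(Ae)$ is an isomorphism. The first map is surjective, and thus $A \cong \uEnd(Ae)$ over $U$.

It remains to descend the module $Ae$ to $G$. Identify $Y=G/U$ with a set of $N$-tuples, with base point $o$, and let $e_y$ for $y \in Y$ be the conjugates of $e$. They have rank one, so each $e_y |A| e_z$ is a line. The stabilizer of $(y,z)$ acts on it with open kernel, hence through a finite quotient, hence trivially. We can thus choose basis vectors $e_{yz}$ of these lines $G$-equivariantly.

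Write $e_{yz}e_{zw}=\gamma(y,z,w)e_{yw}$. Then $\gamma$ is a $G$-invariant 2-cocycle valued in $k^{\times}$. Put $\beta(y,z)=\gamma(v,y,z)$, where $v$ is a tuple disjoint from $y$ and $z$, and lying to their right if $G=\GG$. By invariance, this does not depend on $v$. The cocycle identity gives $\gamma(y,z,w)=\beta(y,z)\beta(z,w)/\beta(y,w)$. After rescaling, we may therefore assume $\gamma=1$.

The measure $\delta$ of $Y$ is $t(t-1) \cdots (t-N+1)$ or $(-1)^N$, and so is non-zero. The matrix $\delta^{-1}(e_{yz})$ is an idempotent endomorphism of the $A$-module $A \otimes \cC(Y)$, defined over $G$. Let $V$ be its image. Over $U$, this matrix is the product of the column $(e_{yo})$ and the row $\delta^{-1}(e_{oz})$, whose product in the other order is $e$. So $V \cong Ae$ over $U$, and $A \to \uEnd(V)$ is an isomorphism.
\end{proof}

\subsection{Absolutely simple algebras}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
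Let $\fg$ be absolutely simple and non-trivial. An odd $\hG$-endomorphism $\psi$ of the adjoint module satisfies $\psi^2[x,y]=-\psi^2[x,y]$, as one sees by computing $[\psi x,\psi y]$ in two ways. So $\psi^2=0$, and $\psi=0$ by Schur's lemma. Proposition~\ref{prop:burnside} now shows that $\fg$ is central simple. By Lemma~\ref{lem:growth}, $|\fg|$ is infinite dimensional. Hence $\fg \cong \fg(B)$ as in Theorem~\ref{thm3}(b).

Forget the grading on $B$. Define $\theta$ to be $*$ on $B_\ev$ and $\sqrt{-1} \cdot *$ on $B_\od$. This is an ordinary anti-automorphism whose square is the parity operator. So $B$ has no non-zero proper $\theta$-stable $\hG$-ideal, and $B=B^2$. Over any open subgroup, the $\theta$-conjugates of a maximal ideal thus intersect in zero. Hence $B$ is a product of one, two, or four simple algebras, permuted cyclically by $\theta$. Choose the subgroup to maximize the number of factors, which are then absolutely simple. The group $G$ permutes them, and so fixes each one. By Lemma~\ref{lem:descent} and Proposition~\ref{prop:wedderburn}, each has the form $\uEnd(V)$ over $G$.

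Every $\uEnd(V)$-module has the form $V \otimes X$. An invertible $X$ has $\dim |X|=1$, and so is trivial by Lemma~\ref{lem:growth}. Thus automorphisms and anti-automorphisms of $\uEnd(V)$ come from automorphisms of $V$ and perfect forms on $V$, unique up to scalar. There are now three cases.
\begin{itemize}
\item With one factor, the grading on $B$ comes from a grading on $V$. The map $*$ is the adjoint for a homogeneous form, which is supersymmetric or super skew-symmetric by uniqueness. So $\fg$ is $\osp(V)$ or $\spe(V)$.
\item With two factors, each is graded and $*$ exchanges them. So $B^- \cong \uEnd(V)$ for a super object $V$, and $\fg \cong \psl(V)$.
\item With four factors, $B=B_1 \times B_1^*$, where $B_1$ consists of two factors exchanged by parity. So $B^- \cong B_1 \cong \uEnd(V) \otimes k[u]/(u^2-1)$, and $\fg \cong \psq(V)$.
\end{itemize}

Conversely, let $\fa$ be one of the Lie superalgebras used in the introduction to define the classical ones. Its finite rank elements form a dense ideal of $|\fa|$. The derived algebra $\ff$ of this ideal is therefore an ideal of $|\fa|$ that is dense in $[\fa,\fa]$. Since $|V|$ is infinite dimensional, $\ff$ is a directed union of finite dimensional algebras of type $\fsl$, $\mathfrak{sq}$, $\osp$, or $\spe$, of unbounded size, under the standard inclusions. Thus $\ff$ is simple. A non-central $\hG$-ideal of $[\fa,\fa]$ does not commute with $\ff$, by density. It therefore contains $\ff$, and so is everything. Hence the classical algebras are absolutely simple. The statement for trivial objects is clear.
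\end{proof}

\begin{example} \label{ex:current}
In the Delannoy category, $\cC(\mathbf{R})=L_\bullet \oplus \bone \oplus L_\circ$, and $L_\bullet \otimes L_\bullet$ contains neither $\bone$ nor $L_\circ$ \cite[\S 3.5]{ES}. So $L_\bullet$ is a non-unital algebra of functions. Subobjects of $\fsl_2 \otimes L_\bullet$ correspond to subspaces of $\fsl_2$, so this Lie algebra is simple. It is not absolutely simple, since $|L_\bullet|$ contains non-zero orthogonal idempotents. It is also not induced from a proper open subgroup: by the branching rule, a non-zero object induced from a point stabilizer is never isotypic.
\end{example}

\subsection{Back to Deligne's category} \label{ss:deligne}

We now prove Theorem~\ref{thm1}. The reduction to the absolutely simple case is the one indicated in \cite[\S 5.2]{HK}. It uses two facts.

\textit{(a)} The category $\uRep(\fS_t)$ is a full tensor subcategory of an ultraproduct of the representation categories of finite symmetric groups $\fS_{t_n}$, over algebraically closed fields of characteristic~0 or greater than $t_n$. Restriction and induction are computed termwise. See \cite{Harman} and \cite[\S 1.4]{HK}.

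\textit{(b)} Suppose an object $X=(X_n)$ of $\uRep(\fS_t)$ has $X_n=\Ind_{G_n}^{\fS_{t_n}}(Y_n)$. Then there are $j$ and $H \subset \fS_j$ such that, up to conjugacy, $G_n=\fS_{t_n-j} \times H$ for almost all $n$. Moreover, $Y=(Y_n)$ belongs to $\uRep(\fS_{t-j}) \boxtimes \mathrm{Rep}(H)$, and $X$ is induced from $Y$. See \cite[Lemma~2.2.1]{HK}.

Let $\fg=(\fg_n)$ be a simple Lie superalgebra in $\uRep(\fS_t)$. By (a), almost every $\fg_n$ is non-abelian and has no non-zero proper $\fS_{t_n}$-stable ideal. It is then the sum of the conjugates of a minimal ideal $\fh_n$. So it is a direct sum of simple ideals that are permuted transitively, and is induced from $\fh_n$. By (b), we have $\fg=\Ind_{\fS_{t-j} \times H}^{\fS_t}(\fh)$ with $\fh=(\fh_n)$. A non-zero proper ideal of $\fh$ over an open subgroup would give one in almost every $\fh_n$. Thus $\fh$ is absolutely simple, and Theorem~\ref{thm:abs}, applied to $\uRep(\fS_{t-j})$, shows that it has the required form.

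Conversely, suppose $\fg=\Ind_U^G(\fh)$ with $\fh$ simple. Induction identifies $\uRep(U)$ with the category of $\cC(G/U)$-modules in $\uRep(G)$, so the only ideals of $\fg$ that are submodules are 0 and $\fg$. The center is such an ideal, and so vanishes. If $I$ is any non-zero ideal then $[I,\fg]$ is a non-zero ideal and a submodule, and so $I=\fg$. Hence $\fg$ is simple, which completes the proof of Theorem~\ref{thm1}. \qed

\begin{thebibliography}{ACEOPS}

\bibitem[ABG]{ABG} B.~Allison, G.~Benkart, Y.~Gao. Lie algebras graded by the root systems $BC_r$, $r \ge 2$. \textit{Mem. Amer. Math. Soc.} \textbf{158} (2002), no.~751.

\bibitem[ACEOPS]{ACEOPS} I.~Angiono, A.~Czenky, P.~Etingof, V.~Ostrik, J.~Plavnik, G.~Sanmarco. Lie algebras in symmetric tensor categories. arXiv:2610.27492.

\bibitem[BBZ]{BBZ} Yu.~Bahturin, A.~Baranov, A.~Zalesski. Simple Lie subalgebras of locally finite associative algebras. \textit{J. Algebra} \textbf{281} (2004), 225--246.

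\bibitem[BS]{BS} Yu.~Bahturin, H.~Strade. Locally finite-dimensional simple Lie algebras. \textit{Russian Acad. Sci. Sb. Math.} \textbf{81} (1995), 137--161.

\bibitem[Bar]{Baranov} A.~Baranov. Simple diagonal locally finite Lie algebras. \textit{Proc. London Math. Soc.} \textbf{77} (1998), 362--386.

\bibitem[BM]{BM} S.~Berman, R.~Moody. Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy. \textit{Invent. Math.} \textbf{108} (1992), 323--347.

\bibitem[Bla]{Blattner} R.~Blattner. Induced and produced representations of Lie algebras. \textit{Trans. Amer. Math. Soc.} \textbf{144} (1969), 457--474.

\bibitem[Ch1]{Cheng1} S.-J.~Cheng. Representations of central extensions of differentiably simple Lie superalgebras. \textit{Comm. Math. Phys.} \textbf{154} (1993), 555--568.

\bibitem[Ch2]{Cheng2} S.-J.~Cheng. Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras. \textit{J. Algebra} \textbf{173} (1995), 1--43.

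\bibitem[Del]{Deligne} P.~Deligne. La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In \textit{Algebraic groups and homogeneous spaces}, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[ES]{ES} P.~Etingof, A.~Snowden. Classification of simple commutative algebras in the Delannoy category. arXiv:2511.18218.

\bibitem[Har]{Harman} N.~Harman. Deligne categories as limits in rank and characteristic. arXiv:1601.03426.

\bibitem[HK]{HK} N.~Harman, D.~Kalinov. Classification of simple algebras in the Deligne category $\mathrm{Rep}(S_t)$. arXiv:1901.05080.

\bibitem[HS]{HS} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526.

\bibitem[HSS]{HSS} N.~Harman, A.~Snowden, N.~Snyder. The Delannoy category. arXiv:2211.15392.

\bibitem[Kac]{Kac} V.~Kac. Lie superalgebras. \textit{Adv. Math.} \textbf{26} (1977), 8--96.

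\bibitem[Reg]{Regev} A.~Regev. Existence of identities in $A \otimes B$. \textit{Israel J. Math.} \textbf{11} (1972), 131--152.

\end{thebibliography}

\end{document}
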